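\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\uO}{\underline{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
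\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Infinitely many fully localised gravity-capillary solitary waves on water of infinite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A travelling water wave is called \emph{fully localised} if its free surface approaches the undisturbed level in all horizontal directions. For the three-dimensional gravity-capillary problem in infinite depth, two such waves are known at each speed slightly below the minimum speed of linear waves. We prove that there are infinitely many. More precisely, there is an interval of speeds at each of which one finds, for every $N$, a wave made of $N$ packets of alternating sign travelling abreast. The packets are held together by the mean flow which they induce, and their spacing is determined asymptotically. The proof combines a reduction which is uniform in $N$ with the conservation of the transverse flow force.
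\end{abstract}

\section{Introduction}

We study the irrotational motion, under gravity and surface tension, of an ideal fluid which fills the region beneath a free surface. Let $x$ be the direction of propagation, $y$ the vertical and $z$ the transverse coordinate. In dimensionless variables, a wave travelling with speed $c>0$ is given by a surface elevation $\eta(x,z)$ and a velocity potential $\varphi(x,y,z)$ such that
\begin{align}
&\varphi_{xx}+\varphi_{yy}+\varphi_{zz}=0, && y<\eta, \label{WW1}\\
&\nabla\varphi\to0, && y\to-\infty, \label{WW2}\\
&\varphi_y-\eta_x\varphi_x-\eta_z\varphi_z=-c\eta_x, && y=\eta, \label{WW3}\\
&-c\varphi_x+\tfrac12|\nabla\varphi|^2+\eta-\Big(\frac{\eta_x}{W}\Big)_x-\Big(\frac{\eta_z}{W}\Big)_z=0, && y=\eta, \label{WW4}
\end{align}
where $W=(1+\eta_x^2+\eta_z^2)^{1/2}$. It is a \emph{fully localised solitary wave} if $\eta\not\equiv0$ and $\eta(x,z)\to0$ as $|(x,z)|\to\infty$.

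Linear waves have speed at least $\sqrt2$. For $c^2=2(1-\eps^2)$ the envelope of a small wave packet is modelled by the nonlinear Schr\"odinger equation
\begin{equation}
-\tfrac12\zeta_{XX}-\zeta_{ZZ}+\zeta-\tfrac{11}{16}|\zeta|^2\zeta=0,\qquad (X,Z)=(\eps x,\eps z). \label{NLS}
\end{equation}
Let $\zeta_0$ be its positive decaying solution which is even in $X$ and $Z$, and define the positive constants
$$M=\int_{\R^2}\zeta_0^2\dd X\dd Z,\qquad a=\lim_{Z\to\infty}Z^{1/2}\ee^{Z}\zeta_0(0,Z).$$
Buffoni, Groves \& Wahl\'en \cite{BGW22} proved that for each small $\eps>0$ there are two fully localised solitary waves, of the form $\eta=\pm\eps\zeta_0(\eps x,\eps z)\cos x+o(\eps)$. We show that at each such speed, for $\eps$ sufficiently small, there are infinitely many.

\begin{theorem}\label{main}
There exist $\eps_0>0$ and $C>0$ with the following property. Let $c^2=2(1-\eps^2)$ with $0<\eps<\eps_0$, and put $L=\log(1/\eps)$. For every $N\in\N$ and each $s\in\{1,-1\}$ there are numbers $Z_1<\dots<Z_N$ and a classical solution of \eqref{WW1}--\eqref{WW4} with finite energy, for which $\eta\in H^5(\R^2)$ is even in $x$ and satisfies
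\begin{equation}
\bigg|\eta(x,z)-s\eps\sum_{j=1}^N(-1)^{j-1}\zeta_0(\eps x,\eps z-Z_j)\cos x\bigg|
\leq \sum_{j=1}^N\frac{C\eps^2L}{(1+|(\eps x,\eps z-Z_j)|)^{3}} \label{profile}
\end{equation}
for all $(x,z)\in\R^2$. These waves have the following properties.
\begin{itemize}
\item[(i)] No two of them are translates of each other, and $\int_{\R^2}\eta^2\dd x\dd z=\frac12NM(1+o(1))$.
\item[(ii)] If $N$ is odd then $\eta$ is even in $z$. If $N$ is even then $\eta$ is not symmetric about any line $\{z=\mathrm{const}\}$.
\item[(iii)] For $m=1,\dots,N-1$ the spacing is
$$Z_{m+1}-Z_m=L+\tfrac72\log L+\log\frac{8\pi^{3/2}a^2}{3M^2\sigma_{m,N}}+o(1),\qquad
\sigma_{m,N}=\sum_{i=1}^m\sum_{j=m+1}^N\frac1{(j-i)^4}.$$
\end{itemize}
The terms $o(1)$ tend to zero as $\eps\to0$, uniformly in $m$ and $N$.
\end{theorem}

The main point is that $\eps_0$ does not depend upon $N$: at one fixed speed there are solitary waves of amplitude $O(\eps)$ and arbitrarily large energy. The case $N=1$ contains the theorem of \cite{BGW22}, and adds to it the pointwise decay $\eta=O(|(x,z)|^{-3})$. This exponent agrees with the far field derived under a priori decay hypotheses by Wheeler \cite{Wheeler}.

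The mechanism behind Theorem \ref{main} can be described heuristically as follows. Place two packets side by side at a distance $\ell/\eps$. If they have opposite signs, the overlap of their envelopes makes them repel with a force of order $\eps^3\ell^{-1/2}\ee^{-\ell}$. This is the only interaction which \eqref{NLS} detects. Each packet however also transports mass, and so drives a weak return flow (see Dysthe \cite{Dysthe} and Akylas, Dias \& Grimshaw \cite{ADG}). Seen from a distance this flow is a dipole, and two dipoles moving abreast attract with a force of order $\eps^4\ell^{-4}$. The two forces balance when $\ell\approx L$.

To make this picture rigorous we regard the gaps $\ell_m=Z_{m+1}-Z_m$ as parameters. In Section \ref{sec:anal} we write \eqref{WW1}--\eqref{WW4} as an equation $\BB(\eta)=0$ and show that $\BB$ is analytic in weighted spaces in which a row of packets has norm $O(\eps)$, however long it is. In Section \ref{sec:red} we solve this equation for arbitrary gaps in $[L,L+4\log L]$, at the cost of applying a small, compactly supported pressure to each packet to keep it in place.

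It remains to choose the gaps so that all these pressures vanish. Estimating the force on each packet separately would produce errors which accumulate along the row. We use instead the \emph{transverse flow force} $S(z)$, the flux of $z$-momentum through a vertical plane parallel to the direction of propagation (see Benjamin \& Olver \cite{BO} for the conservation laws of water waves). Its value $S_m$ in the middle of the $m$th gap is exactly the total force on the first $m$ packets, yet it depends only upon the flow in that plane, where the wave is very small. In Section \ref{sec:der} we show that
\begin{equation}
S_m=2\sqrt\pi\,a^2\eps^3\ell_m^{-1/2}\ee^{-\ell_m}(1+o(1))-\frac{3M^2}{4\pi}\eps^4\sum_{i\leq m<j}\frac{1+o(1)}{(Z_j-Z_i)^4} \label{force}
\end{equation}
uniformly in $m$ and $N$. The reduced equations $S_1=\dots=S_{N-1}=0$ are solved in Section \ref{sec:sol} by the Poincar\'e--Miranda theorem.

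Fully localised gravity-capillary waves on water of finite depth were constructed by Groves \& Sun \cite{GS}, Buffoni \emph{et al.}\ \cite{BGSW,BGW18} and Gui \emph{et al.}\ \cite{Gui}. Groves \& Wahl\'en \cite{GW} obtain two waves from two different lumps of the KP-I equation, and their method applies to any nondegenerate symmetric lump. Persistence arguments of this kind require $\eps$ to lie below a threshold which depends upon the chosen solution of the model equation, so they do not yield infinitely many waves at one speed. To our knowledge Theorem \ref{main} is the first such result for fully localised waves, in finite or infinite depth. For two-dimensional waves in finite depth, infinite multiplicity goes back to Buffoni, Groves \& Toland \cite{BGT} and Buffoni \& Groves \cite{BG}. Three-dimensional waves with several lumps have been computed numerically by Wang \& Vanden-Broeck \cite{WVB}, and Lokharu \& Nilsson \cite{LN} have recently proved a nonexistence theorem in the absence of surface tension.

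From \cite{BGW22} we take the splitting of $\eta$ in Fourier space, the quadratic correction to the wave packet and the formulae for the quadratic and cubic terms. The gluing of ground states by a Lyapunov--Schmidt argument originates in the work of Floer \& Weinstein \cite{FW}. For semilinear elliptic problems, constructions which are uniform in the number of bumps were given by Ao \& Wei \cite{AW}, weights of the type used below appear in Wei \& Yan \cite{WY}, and a balance between exponential and long-range interactions appears in D'Aprile \& Wei \cite{DW}.

Theorem \ref{main} remains a small-amplitude result. We do not decide whether fully localised waves exist for every $c\in(0,\sqrt2)$, and we make no claim about uniqueness or stability.

\section{Analyticity}\label{sec:anal}

In this section we introduce the function spaces and show that the left-hand side of \eqref{WW4} is an analytic function of $\eta$, with bounds which do not depend upon the number of packets.

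A \emph{configuration} consists of $N\in\N$, $s\in\{1,-1\}$ and a vector of gaps
$$\ell=(\ell_1,\dots,\ell_{N-1})\in[L,L+4\log L]^{N-1}.$$
It determines points $\bX_j=(0,Z_j)$ through $Z_{j+1}-Z_j=\ell_j$ and $Z_1=-Z_N$. \emph{All implicit constants, all terms $o(1)$ and all smallness conditions on $\eps$ in this article are uniform over configurations.} We write $\tO(\eps^\gamma)$ for a quantity bounded by $\eps^\gamma$ times a fixed power of $L$.

We put $\bx=(x,z)$, $\bX=(X,Z)$ and $\jb{\bX}=(1+|\bX|^2)^{1/2}$. A function of $\bX$ which appears in a formula for a function of $\bx$ is evaluated at $\bX=\eps\bx$. The Fourier multiplier with symbol $m(k)$, $k=(k_1,k_3)$, is denoted by $m(D)$, and $e=(1,0)$. Define the weights
$$w(\bX)=\sum_{j=1}^N\jb{\bX-\bX_j}^{-3},\qquad \omega(\bx)=w(\eps\bx),\qquad
\omega^\sharp(x,y,z)=\int_{\R^2}\frac{\omega(\bx-\br)}{(1+|y|+|\br|)^3}\dd\br.$$

\begin{proposition}\label{weights}$ $
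\begin{itemize}
\item[(i)] One has $w(\bX)\lesssim\max_j\jb{\bX-\bX_j}^{-1}\leq1$ and $w(\bX+\bR)\lesssim\jb{\bR}^3w(\bX)$, and $\int_\R\omega(x,z)\dd x\lesssim\eps^{-1}$ for all $z$.
\item[(ii)] One has $\int_{|\br|\geq1/\eps}|\br|^{-3}\omega(\bx-\br)\dd\br\lesssim\eps\,\omega(\bx)$. Furthermore $\omega^\sharp\lesssim\omega$, and $\omega\lesssim\omega^\sharp$ for $|y|\leq1$.
\item[(iii)] One has $\|\omega^\sharp(\cdot,y,z)\|_{L^2(\R)}\lesssim\eps^{-1/2}(1+|y|)^{-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) follows from $\sum_j\jb{Z-Z_j}^{-2}\lesssim1$ and Peetre's inequality. The first estimate in (ii) is obtained from $\jb{\cdot}^{-3}*\jb{\cdot}^{-3}\lesssim\jb{\cdot}^{-3}$ by scaling and summing over $j$. The others follow because $\omega(\bx-\br)$ is comparable with $\omega(\bx)$ for $|\br|\leq1/\eps$. Part (iii) follows from Minkowski's inequality, since $\|\omega(\cdot,z)\|_{L^2(\R)}\lesssim\eps^{-1/2}$.
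\end{proof}

Let $\XX^n$, $\YY^n$ and $\VV$ be the Banach spaces of functions $f(\bx)$, of $C^n$ functions $\zeta(\bX)$ and of functions $F(x,y,z)$ on $\{-1<y<0\}$ defined by the norms
\begin{gather*}
\|f\|_n=\sup_{\ba\in\R^2}\frac{\|f\|_{H^n(B_1(\ba))}}{\omega(\ba)},\qquad
\|\zeta\|_{\YY^n}=\max_{|\alpha|\leq n}\sup_{\R^2}\frac{|\partial^\alpha\zeta|}{w},\\
\|F\|_\VV=\sup_{\ba\in\R^2}\frac{\|F\|_{H^4(\{|\bx-\ba|<1,\,-1<y<0\})}}{\omega(\ba)}.
\end{gather*}
We also write $\|f\|_\omega=\sup|f|/\omega$, so that $\|f\|_\omega\lesssim\|f\|_2$. Since $\omega\lesssim1$, the spaces $\XX^n$ ($n\geq2$), $\YY^n$ and $\VV$ are algebras with uniform constants, and the trace on $\{y=0\}$ is bounded $\VV\to\XX^3$. Note also that $\XX^n\subset H^n(\R^2)$, although this embedding is not uniform.

Call a continuous symbol $m$ \emph{admissible} if it is supported in $\{|k|\leq5\}$, smooth for $k\neq0$, and satisfies $|m|\lesssim1$ and $|\partial^\alpha m(k)|\lesssim|k|^{1-|\alpha|}$ for $|\alpha|\geq1$.

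\begin{lemma}\label{freeze}
Let $m$ be admissible.
\begin{itemize}
\item[(i)] The estimate $\|m(D)f\|_n\lesssim\|f\|_\omega$ holds for each $n$.
\item[(ii)] For each integer $\nu$ with $|\nu|\leq3$ the function $f=m(D)(\ee^{\ii\nu x}\zeta)-m(\nu e)\ee^{\ii\nu x}\zeta$ satisfies
$$\|f\|_\omega\lesssim\eps L\|\zeta\|_{\YY^1},\qquad\|f\|_n\lesssim\eps L\|\zeta\|_{\YY^{n+1}}.$$
\end{itemize}
\end{lemma}
\begin{proof}
Subtract from $m$ a smooth cut-off function times $m(0)$ and decompose the remainder dyadically. The piece with $|k|\sim2^{-p}$ has a convolution kernel of size $O(2^{-3p}\jb{2^{-p}\br}^{-4})$, so the kernel $\kappa$ of $m(D)$ is $O(\jb{\br}^{-3})$. The same holds for its derivatives, because $k^\alpha m$ is admissible. Part (i) now follows from $\omega^\sharp\lesssim\omega$.

For (ii) we have
$$|f(\bx)|\leq\int_{\R^2}|\kappa(\br)|\,|\zeta(\eps\bx-\eps\br)-\zeta(\eps\bx)|\dd\br.$$
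When $|\br|\leq1/\eps$ the difference is $O(\eps|\br|\omega(\bx)\|\zeta\|_{\YY^1})$, and this region contributes $O(\eps L\omega(\bx)\|\zeta\|_{\YY^1})$. The rest contributes $O(\eps\omega(\bx)\|\zeta\|_{\YY^1})$ by Proposition \ref{weights}(ii). Differentiating $f$ replaces $\zeta$ by $\ii\nu\zeta+\eps\zeta_X$ or $\eps\zeta_Z$, which gives the second estimate.
\end{proof}

Let $\Sigma=\{y<0\}$ and let $P$ be the orthogonal projection of $L^2(\Sigma)^3$ onto the gradient fields. At points $p$ outside the support of $F$ it is given by
\begin{equation}
PF(p)=\nabla_p\int_\Sigma\nabla_{p'}\Gamma(p,p')\cdot F(p')\dd p',\qquad
\Gamma(p,p')=\frac1{4\pi|p-p'|}+\frac1{4\pi|p-p'_*|}, \label{kernel}
\end{equation}
where $p'_*$ is the reflection of $p'$ in $\{y=0\}$.

\begin{lemma}\label{proj}
Suppose that $F\in\VV^3$ vanishes for $y<-\frac12$, and extend it by zero to $\Sigma$. Then $\|PF\|_\VV\lesssim\|F\|_\VV$, and $|PF|+|\nabla PF|\lesssim\|F\|_\VV\,\omega^\sharp$ in $\Sigma$.
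\end{lemma}
\begin{proof}
The operator $P$ is bounded on $H^4(\Sigma)^3$, because it commutes with $\partial_x$ and $\partial_z$, and the $y$-derivatives are recovered from $\curl PF=0$ and $\Div PF=\Div F$. Given $\ba$, use a smooth cut-off to split $F$ into a part supported in $\{|\bx-\ba|\leq3\}$ and a part supported in $\{|\bx-\ba|\geq2\}$. The first has $H^4$ norm $O(\omega(\ba)\|F\|_\VV)$. By \eqref{kernel} and $\omega^\sharp\lesssim\omega$, the image of the second and its derivatives are $O(\omega(\ba)\|F\|_\VV)$ on $\{|\bx-\ba|<1\}$. This proves the first estimate. The second follows from it by Sobolev embedding for $y\geq-1$, and from \eqref{kernel} for $y<-1$.
\end{proof}

We flatten the fluid domain by a transformation which acts only near the surface. Fix a smooth function $\theta$ with $\theta=1$ near $0$ and $\theta=0$ on $(-\infty,-\frac12]$, and set $u(x,y,z)=\varphi(x,y+\theta(y)\eta(\bx),z)$. With $J=1+\theta'\eta$ one has
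$$\nabla\varphi=\big(u_x-\theta\eta_xu_y/J,\ u_y/J,\ u_z-\theta\eta_zu_y/J\big),\qquad
J|\nabla\varphi|^2=(I-Q(\eta))\nabla u\cdot\nabla u.$$
Here the symmetric matrix $Q(\eta)$ is an analytic function of $(\theta'\eta,\theta\eta_x,\theta\eta_z)$ which vanishes at the origin. Its linear part is
\begin{equation}
Q_1(\eta)=\begin{pmatrix}-\theta'\eta&\theta\eta_x&0\\ \theta\eta_x&\theta'\eta&\theta\eta_z\\0&\theta\eta_z&-\theta'\eta\end{pmatrix}. \label{Q1}
\end{equation}
The field $b(\eta)=(\theta'\eta,-\theta\eta_x,0)$ is divergence free and has normal component $-\eta_x$ on $\{y=0\}$. The finite-energy solution of \eqref{WW1}--\eqref{WW3} is therefore characterised by
\begin{equation}
\nabla u=P\big(Q(\eta)\nabla u+cb(\eta)\big). \label{ueq}
\end{equation}
Let $\BB(\eta)$ denote the left-hand side of \eqref{WW4} evaluated at this solution.

\begin{lemma}\label{analytic}
On a ball of uniform radius about the origin in $\XX^5$, equation \eqref{ueq} has a solution with $\|\nabla u\|_\VV\lesssim\|\eta\|_5$ and $|\nabla u|+|\nabla^2u|\lesssim\|\eta\|_5\,\omega^\sharp$, and
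$$\BB(\eta)=g(D)\eta+\NN(\eta),\qquad g(k)=1+|k|^2-c^2\frac{k_1^2}{|k|},\qquad\NN(\eta)=\sum_{n\geq2}\NN_n(\eta,\dots,\eta).$$
The maps $\NN_n\colon(\XX^5)^n\to\XX^3$ are symmetric and $n$-linear, with norm at most $C^n$ for a uniform constant $C$.
\end{lemma}
\begin{proof}
The entries of $Q(\eta)$ are power series in the algebra $\VV$ which vanish for $y<-\frac12$. By Lemma \ref{proj} the series $\nabla u=c\sum_{n\geq0}(PQ(\eta))^nPb(\eta)$ converges in $\VV^3$ on a uniform ball, and \eqref{ueq} extends it to $\Sigma$ with the stated bounds. The function $\BB(\eta)$ is a fixed analytic expression in the trace of $\nabla u$ and the derivatives of $\eta$ of order at most two, all of which lie in the algebra $\XX^3$. Its linear part is found from $cPb(\eta)=\nabla(-c|D|^{-1}\ee^{y|D|}\eta_x)$.
\end{proof}

By Sobolev embedding, a small zero of $\BB$ in $\XX^5$ gives a classical solution of \eqref{WW1}--\eqref{WW4}, and $\nabla\varphi$ is square integrable by \eqref{ueq}. Note also that $\BB$ commutes with the reflections $x\mapsto-x$ and $z\mapsto-z$.

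We abbreviate $\NN_n(\eta,\dots,\eta)$ to $\NN_n(\eta)$. The map $\BB$ is the one denoted by $\mathcal K'-c^2\LL'$ in \cite{BGW22}, and since $\XX^5\subset H^3(\R^2)$ we can quote its first Taylor coefficients from there. Let $K_{ij}$ be the multiplier with symbol $k_ik_j/|k|$, put $\partial_1=\partial_x$, $\partial_3=\partial_z$, and sum over repeated indices $i,j\in\{1,3\}$.

\begin{lemma}[{\cite[Lemma 2.4]{BGW22}}]\label{taylor}
One has $\NN_2=-c^2\LL_2'$ and $\NN_3(\eta)=\frac12\partial_i(|\nabla\eta|^2\partial_i\eta)-c^2\LL_3'(\eta)$, where
$$\LL_2'(\eta)=\tfrac12\eta_x^2-\tfrac12(K_{1i}\eta)(K_{1i}\eta)-(\eta\eta_x)_x-K_{1i}(\eta K_{1i}\eta)$$
and, if $\hat\eta$ has compact support,
\begin{align*}
\LL_3'(\eta)&=(K_{1i}\eta)K_{ij}(\eta K_{1j}\eta)+K_{1i}\big(\eta K_{ij}(\eta K_{1j}\eta)\big)\\
&\qquad+\eta(K_{1i}\eta)\partial_i\eta_x+\tfrac12K_{1i}(\eta^2\partial_i\eta_x)+\tfrac12\partial_i(\eta^2K_{1i}\eta)_x.
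\end{align*}
\end{lemma}

\section{Reduction}\label{sec:red}

In this section we solve the equation $\BB(\eta)=0$ up to $N$ scalar conditions. We need the following classical facts about the ground state (see Gidas, Ni \& Nirenberg \cite{GNN} for the asymptotics, and Weinstein \cite{Weinstein}, Kwong \cite{Kwong} and Chang \emph{et al.}\ \cite{CGNT} for the kernels). Write $A=2-\partial_X^2-2\partial_Z^2$, so that $A\zeta_0=\frac{11}8\zeta_0^3$.

\begin{proposition}\label{ground}$ $
\begin{itemize}
\item[(i)] One has $\zeta_0(\bX)=q(\sqrt{2X^2+Z^2})$, where $q(r)$ and $-q'(r)$ are asymptotic to $ar^{-1/2}\ee^{-r}$ as $r\to\infty$. Each derivative of $\zeta_0$ is $O(\ee^{-|\bX|})$.
\item[(ii)] The kernels of $A-\frac{33}8\zeta_0^2$ and $A-\frac{11}8\zeta_0^2$ in $H^2(\R^2)$ are spanned by $\{\zeta_{0X},\zeta_{0Z}\}$ and $\{\zeta_0\}$ respectively.
\end{itemize}
\end{proposition}

The approximate envelope is
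$$U=\sum_{j=1}^NU_j,\qquad U_j=s(-1)^{j-1}\zeta_0(\cdot-\bX_j),$$
and it is bounded in each $\YY^n$. With $r_j=|\bX-\bX_j|$ we have $r_i+r_j\geq(L-1)|i-j|+r_i/L$, so that
\begin{equation}
\sum_{i\neq j}\ee^{-r_i-r_j}\lesssim\eps\sum_i\ee^{-r_i/L}\lesssim\eps\min(1,L^3w). \label{overlap}
\end{equation}
Since $|U^3-\sum_jU_j^3|\leq3\sum_k|U_k|\sum_{i\neq j}|U_iU_j|$, it follows that
\begin{equation}
\Big\|U^3-\sum_jU_j^3\Big\|_{\YY^0}\lesssim\eps. \label{cubes}
\end{equation}

Fix a real function $\Psi\in C_0^\infty(B_1(0))$ which is even in $X$, odd in $Z$ and satisfies $\int\Psi\zeta_{0Z}\dd\bX=1$. For $\lambda\in\R^N$ put $|\lambda|=\max_j|\lambda_j|$, $\Psi_j=\Psi(\cdot-\bX_j)$ and $\Psi_\lambda=\sum_j\lambda_j\Psi_j$. We seek $\eta$ and $\lambda$ such that
\begin{equation}
\BB(\eta)=\eps^3\Psi_\lambda\cos x. \label{forced}
\end{equation}
We work in the subspace $\XX^n_\ee$ of real functions which are even in $x$, and in the real subspace $\YY^n_\ee$ of complex functions with $\zeta(-X,Z)=\overline{\zeta(X,Z)}$.

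Let $\chi$ be a smooth radial function with $\chi(k)=1$ for $|k|\leq\frac1{20}$ and $\chi(k)=0$ for $|k|\geq\frac1{10}$, and let $\tilde\chi(k)=\chi(k/2)$. We pass between envelopes and wave packets by means of the operators
$$E\zeta=\re\,\tilde\chi(D-e)(\ee^{\ii x}\zeta),\qquad (E'f)(\bX)=2\big(\ee^{-\ii x}\tilde\chi(D-e)f\big)(\bX/\eps).$$
By Lemma \ref{freeze}(i) they satisfy $\|E\zeta\|_n\lesssim\|\zeta\|_{\YY^0}$ and $\|E'f\|_{\YY^0}\lesssim\|f\|_\omega$. Let $R$ (acting on functions of $\bx$) and $T_\eps$ (acting on functions of $\bX$) be the multipliers with symbols
$$\frac{1-\chi(k-e)-\chi(k+e)}{g(k)}\qquad\text{and}\qquad\frac{\eps^2\chi(\eps k)}{g(e+\eps k)},$$
and put $T_0=A^{-1}$. All these operators respect the above symmetries, and on real functions
\begin{equation}
g(D)^{-1}=\eps^{-2}ET_\eps E'+R. \label{inverse}
\end{equation}

\begin{proposition}\label{mult}
The operators $R\colon\XX^3\to\XX^5$ and $T_0,T_\eps\colon\YY^0\to\YY^1$ are uniformly bounded, and
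$$\|T_\eps-T_0\|_{\YY^0\to\YY^1}\lesssim\eps L,\qquad\|T_\eps\|_{\YY^0\to\YY^2}\lesssim L.$$
\end{proposition}
\begin{proof}
The formula
$$g(k)=(|k|-1)^2+\frac{2k_3^2}{|k|}+\frac{2\eps^2k_1^2}{|k|}$$
shows that the symbol of $R$ is the sum of an admissible symbol and a smooth symbol of order $-2$. The latter maps $H^3$ to $H^5$ and its kernel is smooth and rapidly decaying away from the origin, so it is handled by the splitting used in Lemma \ref{proj}.

Let $G_\eps(k)=\eps^{-2}g(e+\eps k)$ and $G_0(k)=2+k_1^2+2k_3^2$. For $|\eps k|\leq\frac1{10}$ the same formula and Taylor's theorem give $G_\eps\gtrsim\jb{k}^2$ and $|\partial^\alpha(G_\eps-G_0)|\lesssim\eps\jb{k}^{3-|\alpha|}$. The symbols $t_\eps$, $t_0$ of $T_\eps$, $T_0$ therefore satisfy
$$|\partial^\alpha t_\eps|+|\partial^\alpha t_0|\lesssim\jb{k}^{-2-|\alpha|},\qquad
|\partial^\alpha(t_\eps-t_0)|\lesssim\min(\eps\jb{k},1)\jb{k}^{-2-|\alpha|}.$$
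A symbol supported in $\{\jb{k}\sim2^p\}$ whose derivatives of order $\alpha$ are $O(2^{-p|\alpha|})$ has a kernel of size $O(2^{2p}\jb{2^p\bR}^{-6})$, and so is bounded on $\YY^0$ by Proposition \ref{weights}(i). Summing dyadic pieces yields the bounds $\sum_p2^{-p}\lesssim1$, $\sum_p\min(\eps,2^{-p})\lesssim\eps L$ and $\sum_{2^p\lesssim1/\eps}1\lesssim L$.
\end{proof}

In the following $\uO(\delta)$ denotes a function of the unknowns whose norm and Lipschitz constant are $O(\delta)$ on the bounded set under consideration.

\begin{lemma}\label{cubic}
The function $\CC(\zeta)=\NN_3(E\zeta)-2\NN_2(E\zeta,R\NN_2(E\zeta))$ satisfies
$$E'\CC(\zeta)=-\tfrac{11}8|\zeta|^2\zeta+\uO(\eps L)\quad\text{in }\YY^0$$
for $\zeta$ in a bounded subset of $\YY^1$. Furthermore
$$\|EU-U\cos x\|_5+\|R\NN_2(EU)-U^2\cos2x\|_5\lesssim\eps L.$$
\end{lemma}
\begin{proof}
By Lemma \ref{taylor}, $\CC(\zeta)$ is built from finitely many products and multipliers. Every function which occurs has its spectrum in $\{|k|\leq4\}$, so each multiplier can be cut off to make it admissible. Apply Lemma \ref{freeze}(ii) to the multipliers one at a time, starting with the innermost, and use Lemma \ref{freeze}(i) to carry the errors along. This replaces each multiplier by its value at the relevant harmonic $\nu e$. The total error in $E'\CC(\zeta)$ is a real-trilinear map $(\YY^1)^3\to\YY^0$ of norm $O(\eps L)$. Up to this error the result is the one obtained by treating $\zeta$ as a constant.

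By homogeneity and translation invariance it suffices to take $\zeta=1$, and we may put $c^2=2$ at the cost of an error $O(\eps^2)$. Then $K_{11}$ multiplies $\ee^{\ii\nu x}$ by $|\nu|$, the other $K_{ij}$ vanish, and $g(2e)=1$. Lemma \ref{taylor} gives $\NN_2(\cos x)=\cos2x$ and, up to multiples of $\cos3x$,
$$2\NN_2(\cos x,\cos2x)=2\cos x,\qquad\NN_3(\cos x)=(-\tfrac38+1)\cos x.$$
The coefficient of the first harmonic in $\CC$ is thus $\frac58-2=-\frac{11}8$. The last assertion is proved in the same way, using the $\XX^5$ estimate in Lemma \ref{freeze}(ii).
\end{proof}

Following \cite{BGW22}, we separate the quadratic correction by writing
\begin{equation}
\eta=\eps E\zeta-\eps^2R\NN_2(E\zeta)+\eps^3\eta_3, \label{ansatz}
\end{equation}
and we set
$$h=\Psi_\lambda\cos x-\eps^{-3}\NN(\eta)+\eps^{-1}\NN_2(E\zeta).$$
The spectrum of $\NN_2(E\zeta)$ lies within distance $\frac25$ of $\{0,\pm2e\}$, so $E'\NN_2(E\zeta)=0$. In view of \eqref{inverse}, equation \eqref{forced} therefore holds if
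\begin{equation}
\eta_3=Rh,\qquad\zeta=T_\eps E'h. \label{system}
\end{equation}

\begin{lemma}\label{envelope}
Suppose that $\zeta\in\YY^1_\ee$, $\|\zeta-U\|_{\YY^1}\leq1$ and $|\lambda|\leq1$. The first equation in \eqref{system} has a unique solution $\eta_3(\zeta,\lambda)$ in a fixed ball in $\XX^5_\ee$. For this solution
$$E'h=\tfrac{11}8|\zeta|^2\zeta+\Psi_\lambda+\RR(\zeta,\lambda),\qquad\RR(\zeta,\lambda)=\uO(\eps L)\quad\text{in }\YY^0_\ee.$$
\end{lemma}
\begin{proof}
Substituting \eqref{ansatz} into the series in Lemma \ref{analytic} shows that
$$h=\Psi_\lambda\cos x-\CC(\zeta)+\uO(\eps)\quad\text{in }\XX^3$$
as a function of $(\zeta,\lambda,\eta_3)$ in a bounded set. The first two terms are $\uO(1)$ and do not involve $\eta_3$. Hence $\eta_3\mapsto Rh$ is a contraction with constant $O(\eps)$ on a sufficiently large fixed ball, and its fixed point is $\uO(1)$. The formula for $E'h$ follows from Lemma \ref{cubic} and the estimate $E'(\Psi_\lambda\cos x)=\Psi_\lambda+\uO(\eps L)$, which is a case of Lemma \ref{freeze}(ii).
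\end{proof}

To solve the second equation in \eqref{system} we linearise it at $U$.

\begin{lemma}\label{linear}
For small $\eps$ the real-linear operator
$$\cA(\xi,\lambda)=\bigg(\xi-T_0\Big(\tfrac{11}8U^2(2\xi+\bar\xi)+\Psi_\lambda\Big),\ \Big(\int_{\R^2}\xi\Psi_j\dd\bX\Big)_{j=1}^N\bigg)$$
is an isomorphism of $\YY^1_\ee\times\R^N$, and $\|\cA^{-1}\|\lesssim1$.
\end{lemma}
\begin{proof}
For a fixed configuration $U$ decays at infinity, so multiplication by $U^2$ is compact $\YY^1\to\YY^0$. Thus $\cA$ is a compact perturbation of the identity, and it suffices to prove a uniform lower bound.

Suppose that there is none. Then there are sequences of values $\eps\to0$, of configurations and of pairs $(\xi,\lambda)$ with $\|\xi\|_{\YY^1}+|\lambda|=1$ and $\|\cA(\xi,\lambda)\|\to0$. Proposition \ref{mult} and $U^2\lesssim w^2$ give
$$1\lesssim o(1)+|\lambda|+\sup w|\xi|.$$
Now $w|\xi|\leq w^2$, and this is uniformly small far from the points $\bX_j$ by Proposition \ref{weights}(i). Hence there are a fixed radius $r$ and a sequence of indices $j$ such that $|\lambda_j|+\sup_{B_r(\bX_j)}|\xi|\gtrsim1$.

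Along a subsequence $\lambda_j\to\lambda_\infty$ and, by the Arzel\`a--Ascoli theorem, $\xi(\cdot+\bX_j)\to\xi_\infty$ locally uniformly, with $(\xi_\infty,\lambda_\infty)\neq0$. Since the gaps tend to infinity, we have $|\xi_\infty|\leq\jb{\bX}^{-3}$ and
$$A\xi_\infty-\tfrac{11}8\zeta_0^2(2\xi_\infty+\bar\xi_\infty)=\lambda_\infty\Psi,\qquad\int\xi_\infty\Psi\dd\bX=0.$$
In particular $\xi_\infty\in H^2(\R^2)$. Testing the real part of the equation with $\zeta_{0Z}$ gives $\lambda_\infty=0$. The real part of $\xi_\infty$ is even in $X$ and its imaginary part is odd, so Proposition \ref{ground}(ii) shows that $\xi_\infty$ is a multiple of $\zeta_{0Z}$. The integral condition forces $\xi_\infty=0$, a contradiction.
\end{proof}

\begin{theorem}\label{reduction}
For small $\eps$ and every configuration, equation \eqref{forced} has a solution $(\eta,\lambda)\in\XX^5_\ee\times\R^N$ with $\eta=\eta_1+\eta_2$ and $\eta_1=\eps E\zeta$, where
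\begin{gather}
\|\zeta-U\|_{\YY^1}+|\lambda|\lesssim\eps L,\qquad\|\zeta-U\|_{\YY^2}\lesssim\eps L^2, \label{est-zeta}\\
\|\eta_1-\eps U\cos x\|_5\lesssim\eps^2L,\qquad\|\eta_2+\eps^2U^2\cos2x\|_5\lesssim\eps^3L, \label{est-eta}\\
\|g(D)\eta_1-\tfrac{11}8\eps^3U^3\cos x\|_\omega\lesssim\eps^4L. \label{est-g}
\end{gather}
For fixed $\eps$, $N$ and $s$ this solution depends continuously upon $\ell$. If $N$ is odd and $\ell_m=\ell_{N-m}$ for all $m$, then $\eta$ is even in $z$.
\end{theorem}
\begin{proof}
Put $\zeta=U+\xi$ and impose the conditions $\int\xi\Psi_j\dd\bX=0$. Since $U=\frac{11}8T_0\sum_jU_j^3$, the second equation in \eqref{system} becomes $\cA(\xi,\lambda)=(\GG(\xi,\lambda),0)$, where
$$\GG=\tfrac{11}8T_0\Big(|\zeta|^2\zeta-U^2(2\xi+\bar\xi)-\sum_jU_j^3\Big)+(T_\eps-T_0)\Big(\tfrac{11}8|\zeta|^2\zeta+\Psi_\lambda\Big)+T_\eps\RR(\zeta,\lambda).$$
By \eqref{cubes}, Proposition \ref{mult} and Lemma \ref{envelope}, we have $\|\GG(0,0)\|_{\YY^1}\lesssim\eps L$, and the Lipschitz constant of $\GG$ on the ball of radius $\delta\leq1$ is $O(\delta+\eps L)$. Lemma \ref{linear} and the contraction principle give a unique solution in a small fixed ball, and it satisfies the first estimate in \eqref{est-zeta}.

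It follows that $E'h$ differs from both $\frac{11}8U^3$ and $\frac{11}8\sum_jU_j^3$ by $O(\eps L)$ in $\YY^0$. The second estimate in \eqref{est-zeta} is obtained by applying Proposition \ref{mult} to
$$\xi=T_\eps\Big(E'h-\tfrac{11}8\sum_jU_j^3\Big)+\tfrac{11}8(T_\eps-T_0)\sum_jU_j^3,$$
letting one derivative fall on $U_j^3$ in the last term. The estimates \eqref{est-eta} follow from \eqref{ansatz} and Lemma \ref{cubic}, and \eqref{est-g} follows from $g(D)\eta_1=\eps^3\re\,\chi(D-e)(\ee^{\ii x}E'h)$ and Lemma \ref{freeze}.

For fixed $\eps$ and $N$ the spaces do not depend upon $\ell$, and their norms vary continuously with it. The equations involve $\ell$ only through $U_j$ and $\Psi_j$, which also vary continuously. The fixed points of the two uniform contractions are therefore continuous in $\ell$. Finally, if $N$ is odd and the gaps are symmetric, then $U$ and $w$ are even in $Z$. Reflection in $z$, combined with $\lambda_j\mapsto-\lambda_{N+1-j}$, preserves both fixed-point problems, so $\eta$ is even in $z$ by uniqueness.
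\end{proof}

\section{Derivation of the reduced equations}\label{sec:der}

Let $(\eta,\lambda)$ be the solution given by Theorem \ref{reduction}. In this section we express the condition $\lambda=0$ in terms of the flow force and prove \eqref{force}. With $\Phi=\varphi|_{y=\eta}$, define
$$S(z)=\int_\R\bigg(\frac12\int_{-\infty}^\eta(\varphi_z^2-\varphi_x^2-\varphi_y^2)\dd y+c\eta\Phi_x-\frac12\eta^2+1-\frac{1+\eta_x^2}{W}\bigg)\dd x.$$

\begin{proposition}\label{conservation}
One has $S'(z)=-\int_\R\BB(\eta)\eta_z\dd x$, and $S(z)\to0$ as $z\to\pm\infty$.
\end{proposition}
\begin{proof}
The bounds in Lemma \ref{analytic} and Proposition \ref{weights}(iii) justify differentiating under the integral and integrating by parts. Since $\varphi$ is harmonic,
\begin{equation}
\tfrac12(\varphi_z^2-\varphi_x^2-\varphi_y^2)_z=-(\varphi_z\varphi_x)_x-(\varphi_z\varphi_y)_y. \label{rellich}
\end{equation}
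Using \eqref{WW3}, we find that the derivative of the first term in $S$ is
$$\int_\R\Big(\tfrac12\eta_z(\varphi_z^2-\varphi_x^2-\varphi_y^2)-\varphi_z(\varphi_y-\eta_x\varphi_x)\Big)\dd x
=\int_\R\Big(c\eta_x\varphi_z-\tfrac12\eta_z|\nabla\varphi|^2\Big)\dd x,$$
where the integrands are evaluated at $y=\eta$. The second term contributes
$$c\int_\R(\eta_z\Phi_x-\eta_x\Phi_z)\dd x=c\int_\R(\eta_z\varphi_x-\eta_x\varphi_z)\dd x.$$
Since $(1+\eta_x^2)/W=W-\eta_z^2/W$, the remaining terms contribute $\int_\R\eta_z(-\eta+(\eta_x/W)_x+(\eta_z/W)_z)\dd x$. Adding these expressions gives the formula for $S'$.

For a fixed configuration $\|\omega(\cdot,z)\|_{L^2(\R)}\to0$ as $z\to\pm\infty$. By Minkowski's inequality and dominated convergence, so does the $L^2$ norm of $\omega^\sharp$ over the cross-section at $z$. Hence $S(z)\to0$.
\end{proof}

For $m=1,\dots,N-1$ put $Z_m^*=\frac12(Z_m+Z_{m+1})$ and
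$$S_m=S(Z_m^*/\eps),\qquad\Sigma_m=\{(x,y,Z_m^*/\eps):x\in\R,\ y<0\}.$$
We split the flattened potential as $u=u_1+u_2$, where
$$u_1=-c|D|^{-1}\ee^{y|D|}\eta_{1x}$$
is the linear potential of $\eta_1$, so that $\nabla u_1=cPb(\eta_1)$.

\begin{proposition}\label{first}
The estimates
$$\partial_z^n\eta_1=\eps^{1+n}\big(\partial_Z^nU\cos x+\tO(\eps)\omega\big),\qquad
\partial_z^nu_1=\eps^{1+n}\big(c\,\partial_Z^nU\,\ee^y\sin x+\tO(\eps)\ee^{y/2}\omega\big)$$
hold pointwise for $n=0,1,2$. They remain valid when $\partial_x$, $\partial_x^{-1}$ or $\partial_y$ is applied to the left-hand side and to the factor $\cos x$ or $\ee^y\sin x$. Furthermore
$$\nabla u_1=c\eps U\ee^y(\cos x,\sin x,0)+\tO(\eps^2)\quad\text{in }\VV^3.$$
\end{proposition}
\begin{proof}
On the support of $\tilde\chi(k-e)$ we have $k_1\geq\frac45$. The products of $\tilde\chi(k-e)\ee^{y(|k|-1/2)}$ with fixed integer powers of $k_1$ and $|k|$ are therefore admissible, uniformly in $y\leq0$. Write $\zeta=U+(\zeta-U)$. Apply Lemma \ref{freeze}(ii) to $\partial_Z^nU$, and apply Lemma \ref{freeze}(i) and \eqref{est-zeta} to $\partial_Z^n(\zeta-U)$.
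\end{proof}

\begin{corollary}\label{reduced}
The numbers $S_m$ depend continuously upon $\ell$. If $S_1=\dots=S_{N-1}=0$, then $\lambda=0$ and hence $\BB(\eta)=0$.
\end{corollary}
\begin{proof}
Put $S_0=S_N=0$. Proposition \ref{conservation} and \eqref{forced} give
$$S_j-S_{j-1}=-\eps^3\lambda_j\int_{\R^2}\Psi_j\eta_z\cos x\dd\bx,\qquad j=1,\dots,N,$$
which implies the continuity. By Proposition \ref{first} and \eqref{est-eta} we have $\eta_z=\eps^2U_Z\cos x+\tO(\eps^3)$. The integral therefore equals $\frac12s(-1)^{j-1}+o(1)$, and in particular it is not zero.
\end{proof}

We now fix $m$ and examine the flow on $\Sigma_m$. Since $r^3\ee^{-r}$ is eventually decreasing, for each fixed $\gamma>0$ we have
\begin{equation}
\ee^{-r}=\tO(\eps^\gamma)\jb{r}^{-3},\qquad r\geq\gamma L-2. \label{tail}
\end{equation}
Because the signs alternate, $U_m+U_{m+1}$ is odd about $Z_m^*$. All other centres are at distance at least $\frac32L$ from this line. Hence, on $\{Z=Z_m^*\}$,
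\begin{equation}
|U|+|U_{ZZ}|=\tO(\eps^{3/2})w,\qquad U_Z=\pm2\zeta_{0Z}(X,\tfrac12\ell_m)+\tO(\eps^{3/2})w=\tO(\eps^{1/2})w. \label{midline}
\end{equation}
Combining these estimates with Proposition \ref{first} and \eqref{est-g}, we find that on $\Sigma_m$
\begin{equation}
\begin{aligned}
|\eta_1|+|\eta_{1x}|+\ee^{-y/2}(|u_{1x}|+|u_{1y}|)&=\tO(\eps^2)\omega,\\
|\eta_{1z}|+\ee^{-y/2}|u_{1z}|&=\tO(\eps^{5/2})\omega,\\
|\eta_{1zz}|+|g(D)\eta_1|+\ee^{-y/2}|\partial_x^{-1}u_{1zz}|&=\tO(\eps^4)\omega.
\end{aligned}\label{gap1}
\end{equation}

The leading part of $u_2$ on $\Sigma_m$ is the mean flow. To describe it, fix a smooth function $\beta$ with values in $[0,1]$ such that $\beta(t)=1$ for $t\leq-2$ and $\beta(t)=0$ for $t\geq-1$, and put
$$\rho_0=\beta(|\bX|-\tfrac12L)\zeta_0^2,\qquad\rho=\sum_{j=1}^N\rho_0(\cdot-\bX_j).$$
The support of $\rho$ has distance at least $1$ from $\{Z=Z_m^*\}$. By \eqref{overlap} and \eqref{tail},
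\begin{equation}
\|\rho\|_{\YY^n}\lesssim1,\qquad\|U^2-\rho\|_{\YY^n}=\tO(\eps) \label{rho}
\end{equation}
for each $n$. Define
$$\psi(X,Y,Z)=\frac c{4\pi}\int_{\R^2}\frac{\rho_X(\bX')}{(|\bX-\bX'|^2+Y^2)^{1/2}}\dd\bX',$$
which is harmonic in $\{Y<0\}$ and satisfies $\psi_Y=\frac12c\rho_X$ on $\{Y=0\}$.

\begin{proposition}\label{mean}
For $p\in\Sigma_m$ one has
$$\nabla u_2(p)=\eps^3(\nabla\psi)(\eps p)+\tO(\eps^3)\omega^\sharp(p).$$
The norms in $L^2(\Sigma_m)$ of the two terms on the right are $O(\eps^2)$ and $\tO(\eps^{5/2})$ respectively. Furthermore
\begin{equation}
|\eta_2|+|\nabla\eta_2|+|\nabla u_2|=\tO(\eps^3)\omega\quad\text{on }\Sigma_m. \label{gap2}
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{ueq} we have $\nabla u_2=PF$ with $F=Q(\eta)\nabla u+cb(\eta_2)$, and in particular $\|\nabla u_2\|_\VV\lesssim\eps^2$. Inserting \eqref{est-eta}, Proposition \ref{first} and \eqref{rho} into $F$, and using \eqref{Q1}, we obtain $F=\eps^2\rho F_0+\tO(\eps^3)$ in $\VV^3$, where
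$$F_0(x,y)=c\ee^y\begin{pmatrix}-\theta'\cos^2x-\theta\sin^2x\\(\theta'-\theta)\sin x\cos x\\0\end{pmatrix}
-c\begin{pmatrix}\theta'\cos2x\\2\theta\sin2x\\0\end{pmatrix}.$$
The remainder vanishes for $y<-\frac12$, so it contributes $\tO(\eps^3)\omega^\sharp$ to $PF$ by Lemma \ref{proj}.

Separating the mean value in $x$, write
$$F_0=-\tfrac12c\,\partial_y(\theta\ee^y)(1,0,0)+\partial_xF_1,$$
where $F_1$ is bounded and vanishes for $y<-\frac12$. We compute $P(\rho F_0)(p)$ from \eqref{kernel}, integrating by parts in $y'$ in the first term and in $x'$ in the second. The boundary term at $y'=0$ is
$$-\frac c2\nabla_p\int_{\R^2}\partial_{x'}\Gamma(p,p')\big|_{y'=0}\,\rho(\eps\bx')\dd\bx'=\eps(\nabla\psi)(\eps p).$$
In each of the other terms an additional derivative falls either on $\rho(\eps\bx')$ or on the kernel. In both cases it produces a factor $\eps$, because $|\bx-\bx'|\geq1/\eps$ on the support of the integrand. These terms are therefore $O(\eps\omega^\sharp)$, which proves the formula for $\nabla u_2$.

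The boundary integral also shows that
$$\eps^3|(\nabla\psi)(\eps p)|\lesssim\eps^2\int_{|\br|\geq1/\eps}\frac{\omega(\bx-\br)}{(|y|+|\br|)^3}\dd\br.$$
This is $O(\eps^3\omega)$ by Proposition \ref{weights}(ii). Its $L^2$ norm in $x$ is $O(\eps^{3/2}(|y|+1/\eps)^{-1})$, so its norm in $L^2(\Sigma_m)$ is $O(\eps^2)$. The term $\tO(\eps^3)\omega^\sharp$ is estimated by Proposition \ref{weights}(ii) and (iii), and the bounds for $\eta_2$ follow from \eqref{est-eta} and \eqref{rho}.
\end{proof}

\begin{lemma}\label{split}
One has
$$S_m=2\eps^3\int_\R\zeta_{0Z}(X,\tfrac12\ell_m)^2\dd X+\eps^4I(Z_m^*)+\tO(\eps^{9/2}),$$
where $I(Z)=\frac12\int_\R\int_{-\infty}^0(\psi_Z^2-\psi_X^2-\psi_Y^2)\dd Y\dd X$.
\end{lemma}
\begin{proof}
For pairs $v=(\eta,u)$ and $\tilde v=(\tilde\eta,\tilde u)$ define the symmetric bilinear form
\begin{align*}
B(v,\tilde v)&=\frac12\int_{\Sigma_m}(u_z\tilde u_z-u_x\tilde u_x-u_y\tilde u_y)\dd x\dd y\\
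&\qquad+\frac12\int_{\partial\Sigma_m}\big(c\eta\tilde u_x+c\tilde\eta u_x+\eta_z\tilde\eta_z-\eta_x\tilde\eta_x-\eta\tilde\eta\big)\dd x.
\end{align*}
In the flattened variables $S_m-B(v,v)$ consists of integrals over $\partial\Sigma_m$ and $\Sigma_m\cap\{y>-1\}$ of terms which are at least cubic in $\eta$, $\nabla\eta$ and $\nabla u$. These quantities are $\tO(\eps^2)\omega$ by \eqref{gap1} and \eqref{gap2}, and $\int\omega\dd x\lesssim\eps^{-1}$. With $v_i=(\eta_i,u_i)$ it follows that
$$S_m=B(v_1,v_1)+2B(v_1,v_2)+B(v_2,v_2)+\tO(\eps^5).$$

The function $u_1$ is harmonic, and $u_{1y}=-c\eta_{1x}$, $u_{1x}=cK_{11}\eta_1$ at $y=0$. Integrating by parts in $x$ and $y$ therefore gives
\begin{align*}
2B(v_1,\tilde v)&=\int_{\Sigma_m}\big(u_{1z}\tilde u_z+(\partial_x^{-1}u_{1zz})\tilde u_x\big)\dd x\dd y\\
&\qquad+\int_{\partial\Sigma_m}\big(\eta_{1z}\tilde\eta_z-(\eta_{1zz}+g(D)\eta_1)\tilde\eta\big)\dd x.
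\end{align*}
Taking $\tilde v=v_2$ and using \eqref{gap1} and \eqref{gap2}, we find that $B(v_1,v_2)=\tO(\eps^{9/2})$. Taking $\tilde v=v_1$ and using in addition Proposition \ref{first} and \eqref{midline}, we find that
\begin{align*}
B(v_1,v_1)&=\frac12\int_{\Sigma_m}u_{1z}^2\dd x\dd y+\frac12\int_{\partial\Sigma_m}\eta_{1z}^2\dd x+\tO(\eps^5)\\
&=2\eps^4\int_\R\zeta_{0Z}(\eps x,\tfrac12\ell_m)^2\big(\tfrac12c^2\sin^2x+\cos^2x\big)\dd x+\tO(\eps^{9/2}).
\end{align*}
The bracket equals $1+O(\eps^2)$, which gives the first term in the statement. Finally, the boundary integral in $B(v_2,v_2)$ is $\tO(\eps^5)$ by \eqref{gap2}, and the integral over $\Sigma_m$ contributes $\eps^4I(Z_m^*)+\tO(\eps^{9/2})$ by Proposition \ref{mean}.
\end{proof}

\begin{theorem}\label{asymptotics}
Formula \eqref{force} holds uniformly over all configurations and all $m$.
\end{theorem}
\begin{proof}
We evaluate the two terms in Lemma \ref{split}. Put $r=(2X^2+\frac14\ell_m^2)^{1/2}$ and $X=\ell_m^{1/2}t$. Then $2r-\ell_m\to4t^2$ as $\ell_m\to\infty$, and $2r-\ell_m\geq(8t^2+1)^{1/2}-1$. Proposition \ref{ground}(i) and dominated convergence yield
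$$\int_\R\zeta_{0Z}(X,\tfrac12\ell_m)^2\dd X=\int_\R\frac{\ell_m^2}{4r^2}q'(r)^2\dd X=\sqrt\pi\,a^2\ell_m^{-1/2}\ee^{-\ell_m}(1+o(1)).$$

Identity \eqref{rellich} for $\psi$ shows that $I'(Z)=-\frac12c\int_\R\rho_X\psi_Z|_{Y=0}\dd X$, and $I(-\infty)=0$. Write $\rho=\rho^-+\rho^+$, where $\rho^-$ and $\rho^+$ are supported in $\{Z<Z_m^*\}$ and $\{Z>Z_m^*\}$ respectively. Then
$$I(Z_m^*)=-\frac{c^2}{8\pi}\int_{\R^2}\rho^-_X\,\partial_Z\big(|\cdot|^{-1}*\rho_X\big)\dd\bX
=\frac{c^2}{8\pi}\iint\rho^-(\bX)\rho^+(\bX')H(\bX-\bX')\dd\bX\dd\bX',$$
where $H=\partial_X^2\partial_Z|\bX|^{-1}$. The interaction of $\rho^-$ with itself has dropped out because $f\mapsto\partial_Z(|\cdot|^{-1}*f)$ is skew-symmetric.

A pair $i\leq m<j$ with $d=Z_j-Z_i$ contributes
$$\iint\rho_0(\bR)\rho_0(\bR')H\big((0,-d)+\bR-\bR'\big)\dd\bR\dd\bR'$$
to the double integral. The argument of $H$ has modulus at least $2$, so the region $|\bR|+|\bR'|>d/2$ gives $O(\ee^{-d/2})$. In the remaining region $H$ may be replaced by $H(0,-d)=-3d^{-4}$, with a total error $O(d^{-5})$. Since $d\geq L$, $\int\rho_0=M+o(1)$ and $c^2=2+o(1)$, we conclude that
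$$I(Z_m^*)=-\frac{3M^2}{4\pi}\sum_{i\leq m<j}\frac{1+o(1)}{(Z_j-Z_i)^4}.$$
The sum is at least of order $L^{-4}$, so it absorbs the error $\tO(\eps^{9/2})$ in Lemma \ref{split}.
\end{proof}

\section{Solution of the reduced equations}\label{sec:sol}

We finish by choosing the gaps. The tool is the Poincar\'e--Miranda theorem (see Kulpa \cite{Kulpa}), whose hypotheses do not become more restrictive as the dimension grows.

\begin{theorem}[Poincar\'e--Miranda]\label{miranda}
Let $f\colon[t_-,t_+]^n\to\R^n$ be continuous. Suppose that each component $f_m$ is positive on the face $\{t_m=t_-\}$ and negative on the face $\{t_m=t_+\}$. Then $f$ has a zero.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
All gaps equal $L(1+o(1))$, so $Z_j-Z_i=(j-i)L(1+o(1))$. Moreover $1\leq\sigma_{m,N}\leq\sum_{n\geq1}n^{-3}$. Write
$$\ell_m=L+\tfrac72\log L+t_m,\qquad-\tfrac72\log L\leq t_m\leq\tfrac12\log L.$$
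Theorem \ref{asymptotics} takes the form
\begin{equation}
\eps^{-4}L^4S_m=2\sqrt\pi\,a^2\ee^{-t_m}(1+o(1))-\frac{3M^2}{4\pi}\sigma_{m,N}(1+o(1)). \label{final}
\end{equation}
Hence there is $\eps_0>0$, independent of $N$, such that for $\eps<\eps_0$ we have $S_m>0$ when $t_m=-\frac72\log L$ and $S_m<0$ when $t_m=\frac12\log L$, whatever the values of the other gaps.

If $N$ is even, Theorem \ref{miranda} gives gaps for which $S_1=\dots=S_{N-1}=0$. If $N\geq3$ is odd, we restrict to gaps with $\ell_m=\ell_{N-m}$. Then $\eta$ is even in $z$ by Theorem \ref{reduction}, so that $S_m=S_{N-m}$, and we apply Theorem \ref{miranda} to the first $\frac12(N-1)$ equations. If $N=1$ there is nothing to solve. In each case Corollary \ref{reduced} gives $\BB(\eta)=0$, and thus a classical solution of \eqref{WW1}--\eqref{WW4} with finite energy and $\eta\in\XX^5_\ee\subset H^5(\R^2)$. Estimate \eqref{profile} follows from \eqref{est-eta}, and assertion (iii) follows by setting \eqref{final} equal to zero.

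Since $\int w\dd\bX\lesssim N$, the estimates \eqref{profile} and \eqref{overlap} give
$$\int_{\R^2}\eta^2\dd\bx=\int_{\R^2}U^2\cos^2(X/\eps)\dd\bX+N\tO(\eps)=\tfrac12NM+N\tO(\eps),$$
where the oscillatory part of the middle integral is handled by an integration by parts.

It remains to distinguish the waves. Put $\tau=\frac12\eps\zeta_0(0,0)$. By \eqref{profile}, the set $\{z:\sup_x|\eta(x,z)|\geq\tau\}$ contains the points $Z_j/\eps$ and lies within distance $O(1/\eps)$ of them. These points are at least $L/\eps$ apart, so every translate of $\eta$ determines $N$. Furthermore $\eta(0,z)$ has sign $s$ at the smallest $z$ for which $|\eta(0,z)|=\tau$, and sign $s(-1)^{N-1}$ at the largest. For even $N$ this excludes symmetry about a line $\{z=\mathrm{const}\}$, which completes the proof of (ii). It also shows that the two waves with the same $N$ are not translates of each other in $z$. A translation with nonzero $x$-component is impossible as well, because a nontrivial decaying function cannot be even about two parallel lines. This completes the proof of (i).
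\end{proof}

\end{document}
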